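\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title[Sharp isoperimetric inequalities on quantum spaces]
{Sharp isoperimetric inequalities on quantum tori and quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the isoperimetric inequality, in its functional form
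$\|x\|_{d/(d-1)}\leq C\,\TV(x)$, for positive operators on quantum Euclidean spaces. Here $\TV$ is total variation, defined by De Giorgi's formula. The optimal constant is the classical one, in every dimension and for every deformation parameter. On quantum tori the inequality holds with the classical leading constant and an $L_1$ remainder, uniformly in the deformation. We also obtain sharp Wulff inequalities for a class of convex bodies containing all $\ell_r$ balls and the simplex. These results follow from a sharp inequality for operator-valued functions in which the perimeter is itself an operator. Its proof rests on a rearrangement of paths of positive operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum tori and quantum Euclidean spaces are the flat spaces of noncommutative geometry \cite{Connes,RieffelTori}. Each carries a trace and an action by translations, and hence a volume and a gradient. The second family includes the phase space of quantum mechanics, where states are positive operators and partial derivatives are commutators with momentum and position.

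Both families are indexed by a real skew-symmetric $d\times d$ matrix $\theta$, and are denoted by $\T^d_\theta$ and $\R^d_\theta$. Harmonic analysis on $\T^d_\theta$ was developed by Chen, Xu and Yin \cite{ChenXuYin}; for $\R^d_\theta$, see \cite{GJP,MSX}. Xiong, Xu and Yin \cite{XiongXuYin} proved the embedding of $W^1_p(\T^d_\theta)$ into $L_{dp/(d-p)}(\T^d_\theta)$ for $1<p<d$. Sukochev, Tastankul, Tulenov and Zanin \cite{STTZ1,STTZ2} obtained Young and O'Neil inequalities for convolution on quantum tori. They deduced the endpoint embeddings $W_1^k\hookrightarrow B^{k-d}_{\infty,\infty}$ and $W_1^d\hookrightarrow L_\infty$. The work closest to ours is that of Lafleche \cite[Theorem~1]{Lafleche}, who proved the Sobolev inequalities on phase space for $1\leq p<d$. He showed that the optimal constant lies between the classical constant and the classical constant plus $|\mathbb S^{d-1}|/|\mathbb S^d|$. At $p=1$ these two bounds differ by a factor of order $d$.

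This paper concerns the optimal constant at $p=1$, where the Sobolev inequality expresses isoperimetry. Let $K\subset\R^d$ be a convex body with support function $h_K$, and put $d'=d/(d-1)$. The classical inequality reads
\begin{equation}\label{eq:intro-classical}
\|f\|_{d'}\leq C_K\int\limits_{\R^d}h_K(-\nabla f),
\qquad C_K=\frac{1}{d\,|K|^{1/d}},\qquad f\geq0,
\end{equation}
and approximations of the indicator of $K$ show that $C_K$ is optimal. For the Euclidean unit ball $\B$ it is due to Federer and Fleming \cite{FedererFleming} and to Maz'ya \cite{Mazya}. For general $K$ it is the Wulff inequality; see Gromov's proof in \cite[Appendix~I]{MilmanSchechtman}. The usual proofs use level sets, symmetrization or a transport map, none of which has a direct meaning for operators that do not commute with their derivatives.

We extend the integral in \eqref{eq:intro-classical} to operators by De Giorgi's formula \cite{DeGiorgi},
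\begin{equation}\label{eq:intro-TV}
\TV_K(x)=\sup\Big\{-\sum_{j=1}^d\tau_\theta(V_j\,\partial_jx):\
\sum_{j=1}^du_jV_j\leq h_K(u)\1\ \text{ for all }u\in\R^d\Big\}.
\end{equation}
The supremum is over bounded self-adjoint $V_1,\ldots,V_d$ whose expectation in every state lies in $K$. For $K=\B$ the condition is $\sup_{|u|=1}\|\sum_ju_jV_j\|_\infty\leq1$, the norm on vector fields that underlies Rieffel's Lipschitz seminorm \cite{RieffelMetrics}. Our main result, Theorem~\ref{thm:euclidean}, is that
\begin{equation}\label{eq:intro-euclidean}
\|x\|_{L_{d'}(\R^d_\theta)}\leq C_K\TV_K(x),
\qquad 0\leq x\in W^1_1(\R^d_\theta),
\end{equation}
for all $d\geq2$ and all $\theta$. The constant $C_K$ is optimal for each $\theta$. The body $K$ may be the Euclidean ball, any $\ell_r$ ball, the standard simplex, or more generally any \emph{tower} in the sense of Definition~\ref{def:tower}. On quantum tori, Theorem~\ref{thm:torus} gives
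\begin{equation}\label{eq:intro-torus}
\|x\|_{L_{d'}(\T^d_\theta)}\leq2\pi C_K\TV_K(x)+B_K\|x\|_{L_1(\T^d_\theta)},
\qquad 0\leq x\in W^1_1(\T^d_\theta),
\end{equation}
with $B_K$ independent of $\theta$. The factor $2\pi$ comes from normalizing the trace. This is the form that the sharp inequality takes on compact Riemannian manifolds \cite{Druet}.

We prove both inequalities with $\TV_K$ replaced by a functional $\Per_K\leq\TV_K$, which can be compared with the usual vector-valued norms. In this way we obtain, for positive $x$ on $\R^d_\theta$,
\begin{align}
\|x\|_{d'}&\leq\frac{(d!)^{1/d}}{2d}\,\|\nabla x\|_{L_1(\ell_\infty^d)},\label{eq:intro-max}\\
\|x\|_{d'}&\leq\sqrt2\,C_{\B}\,\Big\|\Big(\sum_{j=1}^d(\partial_jx)^2\Big)^{1/2}\Big\|_1.\label{eq:intro-square}
\end{align}
The first estimate involves the noncommutative maximal norm \cite{Junge,Pisier}, and its constant is optimal. The second involves the norm used in \cite{Lafleche}. On positive operators it reduces the gap mentioned above from a factor of order $d$ to $\sqrt2$.

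The main step is an inequality for functions $X\geq0$ on $\R^d$ with values in a finite von Neumann algebra $\M$. Suppose that $S(z)\in\M$ dominates $-\nabla X(z)$ in the sense of Definition~\ref{def:domination}, which for scalars means $h_K(-\nabla X)\leq S$. Theorem~\ref{thm:operator-valued} states that
\begin{equation}\label{eq:intro-operator}
\Big(\int\limits_{\R^d}\|X(z)\|_{d'}^{d'}\,dz\Big)^{1/d'}
\leq C_K\Big\|\int\limits_{\R^d}S(z)\,dz\Big\|_{d'}.
\end{equation}
What matters is that the norm on the right stands outside the integral. With the norm inside, the estimate says nothing about $L_1$ gradients on a quantum torus, and the introduction of \cite{XiongXuYin} lists Sobolev embeddings among the results that transference does not reach. With the norm outside, the transference of \cite{ChenXuYin} does apply, because the average of an orbit of translations is a scalar.

We prove \eqref{eq:intro-operator} by induction on $d$. Complex interpolation reduces the inductive step to a bound for $\int\tau(Pv^{1/(d-1)})\,dt$, where the operators $v(t)$ and $P(t)$ are the mass and the perimeter of a slice. We then rearrange the path $v$ so that its slopes occur in decreasing order. This imitates the classical fact that sorting the sides of a polygon by direction does not decrease its area \cite{BBMP,Pach}. For operators it works because $y\mapsto y^{1/(d-1)}$ is operator monotone. The sorted path has a largest value, and the conditional expectation onto the algebra generated by that value reduces the problem to scalars with no loss in the constant.

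Three questions are left open. We do not know whether the factor $\sqrt2$ in \eqref{eq:intro-square} can be removed in all dimensions, whether \eqref{eq:intro-euclidean} extends to operators that are not positive, or whether it holds for every convex body. The choice of norm on the gradient does affect the constant: by Remark~\ref{rem:failure}, the inequality with the classical constant fails for another natural extension of $\int|\nabla f|$.

Section~\ref{sec:preliminaries} fixes notation, and Section~\ref{sec:perimeter} defines $\Per_K$. The rearrangement is carried out in Section~\ref{sec:rearrangement}, and \eqref{eq:intro-operator} is proved in Section~\ref{sec:operator}. Section~\ref{sec:endpoint} derives the inequalities on $\T^d_\theta$ and $\R^d_\theta$. Appendix~\ref{app:periodization} contains the periodization that connects these two spaces.

\section{Preliminaries}\label{sec:preliminaries}

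All traces are normal, faithful and semifinite. We use H\"older's inequality, duality, the contractivity of trace-preserving conditional expectations and isometric complex interpolation for the spaces $L_p(\M)$; see \cite{PisierXu}. The subscripts ``sa'' and ``$+$'' denote self-adjoint and positive parts. We write $1'=\infty$, and $\mathbf e_1,\ldots,\mathbf e_d$ for the standard basis of $\R^d$.

\subsection{Quantum tori}

We use the conventions of \cite[Section~2]{STTZ1}. The von Neumann algebra $L_\infty(\T^d_\theta)$ is generated by unitaries $e_n^\theta$, $n\in\Z^d$, and has a tracial state $\tau_\theta$, with
\begin{equation*}
e_n^\theta e_l^\theta=e^{\pi i\langle n,\theta l\rangle}e_{n+l}^\theta,
\qquad \tau_\theta(e_n^\theta)=\delta_{n,0}.
\end{equation*}
Finite linear combinations of these unitaries are called polynomials. Translations, derivations and Fourier coefficients are given by
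\begin{equation*}
\alpha_z(e_n^\theta)=e^{in\cdot z}e_n^\theta\quad(z\in\R^d),\qquad
\partial_je_n^\theta=in_je_n^\theta,\qquad
\widehat x(n)=\tau_\theta(xe_{-n}^\theta).
\end{equation*}
The space $W^1_1(\T^d_\theta)$ consists of those $x\in L_1$ whose distributional derivatives $\partial_jx$ lie in $L_1$. The Fej\'er means are averages of translations. They are therefore positive and trace-preserving, and they commute with each $\partial_j$. They take values in the polynomials and converge strongly to the identity on $L_1$; see \cite{ChenXuYin}.

\subsection{Quantum Euclidean spaces}

Our references are \cite{GJP,MSX}, up to normalization. The algebra $L_\infty(\R^d_\theta)$ is generated by the unitaries $(U(\xi)f)(\eta)=e^{\pi i\langle\xi,\theta\eta\rangle}f(\eta-\xi)$ on $L_2(\R^d)$, which satisfy
\begin{equation*}
U(\xi)U(\eta)=e^{\pi i\langle\xi,\theta\eta\rangle}U(\xi+\eta).
\end{equation*}
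Its trace $\tau_\theta$ takes the value $g(0)$ on $(2\pi)^{-d}\int g(\xi)U(\xi)\,d\xi$ for Schwartz $g$. For $\theta=0$ this is the Lebesgue integral. The translations $\alpha_z(U(\xi))=e^{iz\cdot\xi}U(\xi)$ preserve the trace. For $x\in L_1$, the Fourier transform $\widehat x(\xi)=\tau_\theta(xU(-\xi))$ is bounded and continuous. We write $x\in W^1_1(\R^d_\theta)$ if each $i\xi_j\widehat x(\xi)$ is the Fourier transform of an element $\partial_jx\in L_1$. For $f\in L_1(\R^d)$, put
\begin{equation*}
f\ast x=\int\limits_{\R^d}f(z)\alpha_{-z}(x)\,dz,\qquad\text{so that}\qquad
\widehat{f\ast x}=\widehat f\,\widehat x.
\end{equation*}

We call $x\in L_1$ \emph{band-limited} if $\widehat x$ has compact support. Such an $x$ equals $(2\pi)^{-d}\int\widehat x(\xi)U(\xi)\,d\xi$ and is bounded. Let $y_1,\ldots,y_k$ be band-limited. Inserting this formula for the first $k-1$ of them gives
\begin{equation}\label{eq:trace-product}
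\tau_\theta(y_1\cdots y_k)=(2\pi)^{-d(k-1)}\int
e^{\pi i\sum_{j<l<k}\langle\xi_j,\theta\xi_l\rangle}
\prod_{j=1}^k\widehat y_j(\xi_j)\,d\xi_1\cdots d\xi_{k-1},
\end{equation}
where $\xi_k=-(\xi_1+\cdots+\xi_{k-1})$. We denote by $F_N$ the Fej\'er kernels on $\R^d$. They are even probability densities, each $F_N\ast x$ is band-limited, and $F_N\ast x\to x$ in $L_1$.

Phase space is the case in which $d=2n$ and $\theta$ is a suitable multiple of the standard symplectic matrix. Then $L_\infty(\R^d_\theta)\cong B(L_2(\R^n))$ and $\tau_\theta=(2\pi\hbar)^n\operatorname{Tr}$. The derivations are $\pm i\hbar^{-1}$ times the commutators with the momentum and position operators.

\subsection{Convex bodies}

The support function of $K$ is $h_K(u)=\max_{y\in K}u\cdot y$. We put $c_K=\max_{j,\pm}h_K(\pm\mathbf e_j)$ and define $C_K$ by \eqref{eq:intro-classical}.

\begin{definition}\label{def:tower}
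Let $I_1,\ldots,I_d$ be compact intervals of positive length containing $0$. For $2\leq k\leq d$, let $\varrho_k:I_k\to[0,\infty)$ be continuous, concave and not identically zero. Put
\begin{equation*}
K_1=I_1,\qquad K_k=\{(\varrho_k(s)y,s):y\in K_{k-1},\ s\in I_k\}\subset\R^k.
\end{equation*}
The convex body $K=K_d$, together with these data, is called a \emph{tower}.
\end{definition}

The unit ball of $\ell_r^d$ is the tower with $I_k=[-1,1]$ and $\varrho_k(s)=(1-|s|^r)^{1/r}$; for the cube, $\varrho_k=1$. The standard simplex has $I_k=[0,1]$ and $\varrho_k(s)=1-s$.

From now on $K$ is a tower. Set $\varrho_1=0$ and
\begin{equation*}
h_k(p,a)=\max_{s\in I_k}\bigl(\varrho_k(s)p+sa\bigr),\qquad p\geq0,\ a\in\R.
\end{equation*}
The functions $h_k$ are nonnegative, continuous and positively homogeneous, and $h_1(p,a)=h_{K_1}(a)$. For $k\geq2$,
\begin{equation}\label{eq:tower}
h_{K_k}(u,a)=h_k\bigl(h_{K_{k-1}}(u),a\bigr),\qquad
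|K_k|=|K_{k-1}|\int\limits_{I_k}\varrho_k(s)^{k-1}\,ds.
\end{equation}

\section{Perimeter and total variation}\label{sec:perimeter}

The first identity in \eqref{eq:tower} computes $h_K$ one coordinate at a time. The next definition does the same for a tuple of operators.

\begin{definition}\label{def:domination}
Let $E$ be an ordered real vector space, let $A\in E^d$ and let $S\in E$. We say that $S$ \emph{dominates} $A$, and write $A\preceq_KS$, if there are $S_0=0,S_1,\ldots,S_d=S$ in $E$ with the following property. For each $1\leq k\leq d$ there is a finite family of triples $(p_i,a_i,\omega_i)\in[0,\infty)\times\R\times E_+$ such that
\begin{equation}\label{eq:domination}
S_{k-1}\leq\sum_ip_i\omega_i,\qquad
A_k=\sum_ia_i\omega_i,\qquad
\sum_ih_k(p_i,a_i)\omega_i\leq S_k.
\end{equation}
The family may depend on $k$.
\end{definition}

Below, $E$ is always a space of self-adjoint operators, or of functions with self-adjoint values, with its usual order.

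\begin{lem}\label{lem:domination}
Domination is preserved by sums, by positive linear maps and by increasing $S$. Moreover, for finitely many $u_i\in\R^d$ and $\omega_i\in E_+$,
\begin{equation}\label{eq:elementary}
\sum_iu_i\omega_i\ \preceq_K\ \sum_ih_K(u_i)\omega_i.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:domination}; for sums, take the union of the families. It is thus enough to prove \eqref{eq:elementary} for a single term $u\omega$. Put $s_0=0$ and let $s_k$ be the value of $h_{K_k}$ on the first $k$ coordinates of $u$. Take $S_k=s_k\omega$, and at step $k$ use the single triple $(s_{k-1},u\cdot\mathbf e_k,\omega)$. Then \eqref{eq:domination} follows from \eqref{eq:tower}.
\end{proof}

Let $(\M,\tau)$ be semifinite. Denote by $\mathcal V_K$ the set of $V\in\M_{\rm sa}^d$ such that $\sum_ju_jV_j\leq h_K(u)\1$ for all $u\in\R^d$. For $A\in L_1(\M)_{\rm sa}^d$, put
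\begin{equation*}
N_K(A)=\inf\{\tau(S):A\preceq_KS\text{ in }L_1(\M)_{\rm sa}\},\qquad
M_K(A)=\sup_{V\in\mathcal V_K}\sum_j\tau(V_jA_j).
\end{equation*}
Writing $A=\sum_j\bigl(\mathbf e_j(A_j)_+-\mathbf e_j(A_j)_-\bigr)$ in \eqref{eq:elementary}, we find
\begin{equation}\label{eq:N-bounded}
0\leq N_K(A)\leq c_K\sum_j\|A_j\|_1.
\end{equation}
By Lemma~\ref{lem:domination}, $N_K$ is sublinear, and so it is Lipschitz continuous.

\begin{definition}
For self-adjoint $x$ in $W^1_1(\T^d_\theta)$ or $W^1_1(\R^d_\theta)$, put
\begin{equation*}
\Per_K(x)=N_K(-\nabla x),\qquad \TV_K(x)=M_K(-\nabla x).
\end{equation*}
\end{definition}

\begin{lem}\label{lem:largest}
Let $N$ be a real sublinear functional on $L_1(\M)^d_{\rm sa}$ such that $N(u\omega)\leq h_K(u)\tau(\omega)$ for all $u\in\R^d$ and $\omega\geq0$. Then $N\leq M_K$. In particular, $\Per_K\leq\TV_K$.
\end{lem}

\begin{proof}
Fix $A$. The Hahn--Banach theorem gives a linear functional $\ell\leq N$ with $\ell(A)=N(A)$. The upper bound in \eqref{eq:N-bounded} also holds for $N$, so $\ell$ is bounded. Hence $\ell(B)=\sum_j\tau(V_jB_j)$ for some $V\in\M^d_{\rm sa}$. Testing on $B=u\omega$ shows that $V\in\mathcal V_K$.
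\end{proof}

For a self-adjoint tuple we write
\begin{equation*}
|A|=\Big(\sum_jA_j^2\Big)^{1/2},\qquad
\|A\|_{L_1(\ell_\infty^d)}=\inf\{\tau(S):-S\leq A_j\leq S\text{ for all }j\}.
\end{equation*}

\begin{proposition}[Comparison with vector-valued norms]\label{prop:comparison}
Let $A\in L_1(\M)^d_{\rm sa}$.
\begin{enumerate}
\item If $K$ is the unit ball of $\ell_1^d$, then $N_K(A)\leq\|A\|_{L_1(\ell_\infty^d)}\leq M_K(A)$.
\item If $K=\B$, then $N_K(A)\leq\sqrt2\,\||A|\|_1$ and $\||A|\|_1\leq M_K(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both bounds by $M_K$ follow from Lemma~\ref{lem:largest}.

In case (1), $h_k(1,\pm1)=1$. If $-S\leq A_j\leq S$ for all $j$, take $S_k=S$ for $k\geq1$, and at step $k$ use the two triples $(1,\pm1,\frac12(S\pm A_k))$.

In case (2), $h_k(1,a)\leq\sqrt{1+a^2}\leq1+a^2/2$. Both sides of the desired inequality are continuous in $A$. We may therefore assume that all $A_j$ lie in $e\M e$ for a projection $e$ of finite trace, and we work in that algebra. Put $\sigma=2^{-1/2}(|A|+\varepsilon e)$.

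Consider a self-adjoint tuple $B$ for which each $\sigma^{-1/2}B_k\sigma^{-1/2}$ has finite spectrum. Put
\begin{equation*}
R_k=\frac12\sum_{j\leq k}B_j\sigma^{-1}B_j\quad(k\geq0),\qquad
S_k=\sigma+R_k\quad(k\geq1).
\end{equation*}
Let $\sum_ia_ie_i$, with $\sum_ie_i=e$, be the spectral decomposition of $\sigma^{-1/2}B_k\sigma^{-1/2}$. The triples $(1,a_i,\sigma^{1/2}e_i\sigma^{1/2})$ together with $(1,0,R_{k-1})$ satisfy \eqref{eq:domination} for $B$. Thus $N_K(B)\leq\tau(\sigma+R_d)$. Such tuples $B$ approximate $A$ in operator norm, whence
\begin{equation*}
N_K(A)\leq\tau(\sigma)+\tfrac12\tau(|A|^2\sigma^{-1})
\leq\sqrt2\,\tau(|A|)+\varepsilon\tau(e).
\end{equation*}
Let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:lower}
There is a constant $c_K'$ such that $\|A_j\|_1\leq c'_K\tau(S)$ for all $j$, whenever $A\preceq_KS$ in $L_1(\M)_{\rm sa}$ and $\tau(A_1)=\cdots=\tau(A_d)=0$.
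\end{lem}

\begin{proof}
Let $s$ be the midpoint of $I_k$, and let $s'$ maximize $\varrho_k$. Then
\begin{equation*}
h_k(p,a)\geq\tfrac12|I_k|\,|a|+sa,\qquad h_k(p,a)\geq(\max\varrho_k)\,p+s'a.
\end{equation*}
In \eqref{eq:domination} we have $\sum_ia_i\tau(\omega_i)=0$. Hence $\tau(S_k)\geq\frac12|I_k|\|A_k\|_1$ and $\tau(S_k)\geq(\max\varrho_k)\tau(S_{k-1})$. Since $\max\varrho_k>0$ for $k\geq2$, the assertion follows.
\end{proof}

\section{Rearrangement of operator-valued paths}\label{sec:rearrangement}

In this section and the next, the trace $\tau$ on $\M$ is finite. Continuity and differentiability of $\M$-valued functions refer to the operator norm.

Fix an integer $m\geq1$ and put $q=1/m$. Let $I$ be a compact interval of positive length containing $0$, and let $\varrho:I\to[0,\infty)$ be continuous, concave and not identically zero. Set
\begin{equation}\label{eq:kappa}
h(p,a)=\max_{s\in I}\bigl(\varrho(s)p+sa\bigr),\qquad
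J=\int\limits_I\varrho^m,\qquad
\kappa=\frac{m}{(m+1)^{1+q}J^q}.
\end{equation}
We begin with the scalar estimate. It is a classical one-dimensional form of the Wulff inequality, and we include the proof by monotone transport \cite{Knothe}.

\begin{lem}\label{lem:scalar}
If $\phi:[0,l]\to[0,\infty)$ is Lipschitz and $\phi(0)=\phi(l)=0$, then
\begin{equation*}
\int\limits_0^l\phi^q\,dt\leq\kappa\Big(\int\limits_0^lh(1,-\phi')\,dt\Big)^{1+q}.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\Lambda=\int_0^l\phi^q>0$. Since $\varrho>0$ in the interior of $I$, the equation
\begin{equation*}
\int\limits_{\min I}^{T(t)}\varrho^m=\frac J\Lambda\int\limits_0^t\phi^q
\end{equation*}
defines a continuous nondecreasing map $T:[0,l]\to I$. Almost everywhere, $\varrho(T)^mT'=J\phi^q/\Lambda$. Integration by parts gives $-\int T\phi'\,dt=\int\phi\,dT\geq\int\phi T'\,dt$. By the arithmetic--geometric mean inequality and the identity $(1+q)/(m+1)=q$,
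\begin{align*}
\int\limits_0^lh(1,-\phi')\,dt
&\geq\int\limits_0^l\bigl(\varrho(T)+\phi T'\bigr)\,dt
\geq(m+1)\int\limits_0^l\Big(\frac{\varrho(T)^m\phi T'}{m^m}\Big)^{\frac1{m+1}}dt\\
&=(m+1)\Big(\frac{J\Lambda^m}{m^m}\Big)^{\frac1{m+1}}.
\end{align*}
Raise both sides to the power $1+q=(m+1)/m$.
\end{proof}

The rearrangement lets each piece of a path travel with velocity opposite to its slope. The sum of squares in the proof has the same form as the derivative of Bony's interaction functional \cite{Bony}.

\begin{lem}[Sorting the slopes]\label{lem:sorting}
Let $a_1<\cdots<a_n$ be nonzero real numbers, and let $\omega_1,\ldots,\omega_n\in C_c(\R;\M_+)$. Suppose that $v\in C^1_c(\R;\M_+)$ satisfies $v'=-\sum_ia_i\omega_i$. Put
\begin{equation*}
w_i=\int\limits_\R\omega_i\,dt,\qquad y_i=-\sum_{j\leq i}a_jw_j,\qquad g(y)=\frac{y^{1+q}}{1+q}.
\end{equation*}
Then $y_0=y_n=0$, all $y_i$ are positive, and
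\begin{equation}\label{eq:sorting}
\sum_{i=1}^n\int\limits_\R\tau(\omega_iv^q)\,dt
\leq\sum_{i=1}^n\frac{\tau(g(y_{i-1}))-\tau(g(y_i))}{a_i}.
\end{equation}
\end{lem}

\begin{proof}
We have $y_n=\int v'=0$. For $s\geq0$, define
\begin{equation*}
\omega_i^s(t)=\omega_i(t-sa_i),\qquad
v_s(t)=-\sum_ia_i\int\limits_{-\infty}^{t-sa_i}\omega_i.
\end{equation*}
Then $v_0=v$ and
\begin{equation}\label{eq:flow}
\partial_tv_s=-\sum_ja_j\omega_j^s,\qquad
\partial_sv_s=\sum_ja_j^2\omega_j^s.
\end{equation}
In particular, $v_s\geq v\geq0$. For a continuous function $f$ on $[0,\infty)$, put
\begin{equation*}
\Phi_f(s)=\sum_i\int\limits_\R\tau\bigl(\omega_i^sf(v_s)\bigr)\,dt
=\sum_i\int\limits_\R\tau\bigl(\omega_i(t)f(v_s(t+sa_i))\bigr)\,dt.
\end{equation*}

First take $f=f_\lambda$, where $f_\lambda(y)=y/(y+\lambda)$ and $\lambda>0$. The derivative of $f_\lambda$ at a positive operator $y$ in the direction $b$ is $\lambda(y+\lambda)^{-1}b(y+\lambda)^{-1}$. By \eqref{eq:flow},
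\begin{equation*}
\frac d{ds}\,v_s(t+sa_i)=\sum_j(a_j^2-a_ia_j)\,\omega_j^s(t+sa_i).
\end{equation*}
Consequently, $\Phi_{f_\lambda}'(s)=\lambda\sum_{i,j}(a_j^2-a_ia_j)b_{ij}$, where
\begin{equation*}
b_{ij}=\int\limits_\R\tau\bigl(\omega_i^s(v_s+\lambda)^{-1}\omega_j^s(v_s+\lambda)^{-1}\bigr)\,dt.
\end{equation*}
The integrand is the trace of a product of two positive operators, and it is symmetric in $i$ and $j$. Thus $b_{ij}=b_{ji}\geq0$, and
\begin{equation*}
\Phi_{f_\lambda}'(s)=\frac\lambda2\sum_{i,j}(a_i-a_j)^2b_{ij}\geq0.
\end{equation*}
For $q<1$ we have $y^q=\frac{\sin\pi q}{\pi}\int_0^\infty f_\lambda(y)\lambda^{q-1}\,d\lambda$, and for $q=1$ we have $y=\lim_{\lambda\to\infty}\lambda f_\lambda(y)$. In both cases convergence is uniform on bounded subsets of $[0,\infty)$. Hence $\Phi_f$ is nondecreasing for $f(y)=y^q$.

For this $f$, the left side of \eqref{eq:sorting} is $\Phi_f(0)$. When $s$ is large, there are points $t_0<\cdots<t_n$ such that $\omega_i^s$ is supported in $[t_{i-1},t_i]$. Then $v_s(t_i)=y_i$, so $y_i\geq0$. On $[t_{i-1},t_i]$ we have
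\begin{equation*}
\partial_t\,\tau(g(v_s))=\tau(v_s^q\,\partial_tv_s)=-a_i\tau(\omega_i^sv_s^q).
\end{equation*}
The chain rule used here holds for polynomials by traciality, and for $g\in C^1$ by approximation. Integrating, we see that $\Phi_f(s)$ is the right side of \eqref{eq:sorting}.
\end{proof}

\begin{proposition}[The one-dimensional estimate]\label{prop:one-dimensional}
Consider finitely many $p_i\geq0$, $a_i\in\R$ and $\omega_i\in C_c(\R;\M_+)$. Suppose that $v\in C_c^1(\R;\M_+)$ satisfies $v'=-\sum_ia_i\omega_i$. Then
\begin{equation}\label{eq:one-dimensional}
\sum_ip_i\int\limits_\R\tau(\omega_iv^q)\,dt\leq\kappa\,\tau(W^{1+q}),
\qquad W=\sum_ih(p_i,a_i)\int\limits_\R\omega_i\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in the $p_i$, so we may assume that $p_i>0$. Replacing $(p_i,a_i,\omega_i)$ by $(1,a_i/p_i,p_i\omega_i)$, we may assume that $p_i=1$. A triple $(1,0,\omega)$ may be replaced by the two triples $(1,\pm\varepsilon,\omega/2)$. This leaves $v$ and the left side unchanged, and changes $W$ by $O(\varepsilon)$. Finally, we merge triples with equal $a_i$. We are now in the setting of Lemma~\ref{lem:sorting}, with $W=\sum_ih(1,a_i)w_i$.

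If all $a_i$ have the same sign, then $y_n=0$ forces all $w_i$ to vanish, and there is nothing to prove. Otherwise there is an index $k$ with $a_k<0<a_{k+1}$. The right side of \eqref{eq:sorting} equals
\begin{equation*}
\sum_{i=1}^{n-1}\beta_i\,\tau(g(y_i)),\qquad\beta_i=\frac1{a_{i+1}}-\frac1{a_i}.
\end{equation*}
Note that $\beta_i<0$ for every $i\neq k$.

Let $\mathcal A$ be the abelian von Neumann algebra generated by $y_k$ and $\1$, and let $\mathcal E:\M\to\mathcal A$ be the trace-preserving conditional expectation. It fixes $y_k$ and is a contraction on $L_{1+q}$. Therefore
\begin{equation}\label{eq:pinching}
\sum_i\beta_i\,\tau(g(y_i))\leq\tau\Big(\sum_i\beta_i\,g(\mathcal Ey_i)\Big).
\end{equation}

Let $\chi$ be a character of $\mathcal A$. Let $\phi$ be the continuous piecewise linear function that starts from $0$ and has slopes $-a_1,\ldots,-a_n$ on consecutive intervals of lengths $\chi(\mathcal Ew_1),\ldots,\chi(\mathcal Ew_n)$. Its values at the nodes are $\chi(\mathcal Ey_i)$, so it is nonnegative and vanishes at both ends. Moreover,
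\begin{equation*}
\int\phi^q\,dt=\chi\Big(\sum_i\beta_i\,g(\mathcal Ey_i)\Big),\qquad
\int h(1,-\phi')\,dt=\chi(\mathcal EW).
\end{equation*}
Since $\chi$ is arbitrary, Lemma~\ref{lem:scalar} gives $\sum_i\beta_ig(\mathcal Ey_i)\leq\kappa(\mathcal EW)^{1+q}$ in $\mathcal A$. The assertion follows from \eqref{eq:sorting}, \eqref{eq:pinching} and $\|\mathcal EW\|_{1+q}\leq\|W\|_{1+q}$.
\end{proof}

\section{The sharp operator-valued inequality}\label{sec:operator}

For $X\in C_c(\R^m;\M)$, we write $\|X\|_p$ for the norm in $L_p(L_\infty(\R^m)\overline\otimes\M)$. The next lemma turns an isoperimetric estimate on a slice into the quantity bounded in Proposition~\ref{prop:one-dimensional}. For scalars it is H\"older's inequality. For operators we use complex interpolation with weights, in the manner of \cite{Beigi,Pisier}.

\begin{lem}[Interpolation on a slice]\label{lem:slice}
Let $m\geq1$, $q=1/m$, $X\in C_c(\R^m;\M_+)$ and $P\in\M_+$. Suppose that
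\begin{equation}\label{eq:all-frames}
\|cXc^*\|_{m'}\leq\|cPc^*\|_{m'}\qquad\text{for every }c\in\M.
\end{equation}
Then
\begin{equation*}
\int\limits_{\R^m}\tau(X^{1+q})\,dz\leq\tau(Pv^q),\qquad\text{where }v=\int\limits_{\R^m}X\,dz.
\end{equation*}
\end{lem}

\begin{proof}
Let $Q$ be a cube containing the support of $X$. All norms of functions below are taken over $Q$. For $\varepsilon>0$, put
\begin{equation*}
Y=X+\varepsilon\1,\qquad w=\int\limits_QY\,dz,\qquad
\gamma=w^{q/2}(P+\varepsilon\1)w^{q/2},\qquad c=\gamma^{-q/2}w^{q/2}.
\end{equation*}
The elements $Y$, $w$ and $\gamma$ are positive and invertible. Since $cPc^*\leq\gamma^{1-q}$, the hypothesis gives
\begin{equation}\label{eq:slice-first}
\|cXc^*\|_{m'}\leq\tau(\gamma)^{1-q}.
\end{equation}

The function
\begin{equation*}
G(\zeta)=Y^{\zeta/2}w^{-\zeta/2}\gamma^{\zeta/2}
\end{equation*}
is entire with values in $L_\infty(Q)\overline\otimes\M$, and is bounded on the strip $0\leq\operatorname{Re}\zeta\leq1$. If $\operatorname{Re}\zeta=0$, then $G(\zeta)$ is unitary. If $\operatorname{Re}\zeta=1$, then
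\begin{equation*}
\|G(\zeta)\|_2^2
=\tau\Big(\gamma^{\bar\zeta/2}w^{-\bar\zeta/2}\Big(\int\limits_QY\,dz\Big)w^{-\zeta/2}\gamma^{\zeta/2}\Big)=\tau(\gamma).
\end{equation*}
Interpolating between $L_\infty$ and $L_2$, we get $\|G(q)\|_{2m}^2\leq\tau(\gamma)^q$. For $m=1$ this is just the last display.

Now $G(q)=Y^{q/2}c^{-1}$. H\"older's inequality and \eqref{eq:slice-first} yield
\begin{align*}
\int\limits_Q\tau(XY^q)\,dz&=\int\limits_Q\tau\bigl(cXc^*\,G(q)^*G(q)\bigr)\,dz\\
&\leq\|cXc^*\|_{m'}\|G(q)\|_{2m}^2\leq\tau(\gamma)=\tau\bigl((P+\varepsilon\1)w^q\bigr).
\end{align*}
Let $\varepsilon\to0$.
\end{proof}

\begin{thm}[Operator-valued isoperimetric inequality]\label{thm:operator-valued}
Let $d\geq1$ and let $K\subset\R^d$ be a tower. Let $X\in C_c^1(\R^d;\M_+)$, and suppose that $-\nabla X\preceq_KS$ in $C_c(\R^d;\M_{\rm sa})$. Then
\begin{equation}\label{eq:operator-valued}
\|X\|_{d'}\leq\frac1{d\,|K|^{1/d}}\Big\|\int\limits_{\R^d}S\,dz\Big\|_{d'}.
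\end{equation}
\end{thm}

\begin{proof}
We use induction on $d$. Let $d=1$ and $K=[s_-,s_+]$. By \eqref{eq:domination}, $S\geq-sX'$ for every $s\in K$. Integrate this over $(-\infty,t]$ with $s=s_-$, and over $[t,\infty)$ with $s=s_+$. The result is $(s_+-s_-)X(t)\leq\int S$, which proves \eqref{eq:operator-valued}.

Now let $d=m+1$ and $q=1/m$, so that $d'=1+q$. Write $z=(y,t)\in\R^m\times\R$. Let $S_0,\ldots,S_d$ be as in Definition~\ref{def:domination}, and let $(p_i,a_i,\omega_i)$ be the family belonging to $k=d$. Put
\begin{equation*}
v(t)=\int\limits_{\R^m}X(y,t)\,dy,\quad
P(t)=\int\limits_{\R^m}S_m(y,t)\,dy,\quad
\overline\omega_i(t)=\int\limits_{\R^m}\omega_i(y,t)\,dy.
\end{equation*}
Integration of \eqref{eq:domination} gives
\begin{equation}\label{eq:integrated}
P\leq\sum_ip_i\overline\omega_i,\qquad
v'=-\sum_ia_i\overline\omega_i,\qquad
W:=\sum_ih_d(p_i,a_i)\int\limits_\R\overline\omega_i\,dt\leq\int\limits_{\R^d}S\,dz.
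\end{equation}

Fix $t\in\R$ and $c\in\M$. The map $F\mapsto cF(\cdot,t)c^*$ is positive and linear. Applying it to the first $m$ steps of Definition~\ref{def:domination}, we obtain
\begin{equation*}
-\nabla_y\bigl(cX(\cdot,t)c^*\bigr)\preceq_{K_m}cS_m(\cdot,t)c^*.
\end{equation*}
By the inductive hypothesis, $X(\cdot,t)$ satisfies \eqref{eq:all-frames} with the operator $P(t)/(m|K_m|^q)$. Lemma~\ref{lem:slice} then gives
\begin{equation*}
\int\limits_{\R^m}\tau\bigl(X(y,t)^{1+q}\bigr)\,dy\leq\frac{\tau\bigl(P(t)v(t)^q\bigr)}{m|K_m|^q}.
\end{equation*}
Integrate in $t$, and apply \eqref{eq:integrated} and Proposition~\ref{prop:one-dimensional} with $\varrho=\varrho_d$. Since $|K_m|J=|K|$ by \eqref{eq:tower}, we arrive at
\begin{equation*}
\|X\|_{1+q}^{1+q}\leq\frac{\kappa}{m|K_m|^q}\,\tau(W^{1+q})
=\frac{\tau(W^{1+q})}{d^{1+q}|K|^q}.
\end{equation*}
As $q/(1+q)=1/d$ and $0\leq W\leq\int S$, this proves \eqref{eq:operator-valued}.
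\end{proof}

\section{Sharp endpoint Sobolev inequalities}\label{sec:endpoint}

Throughout this section, $d\geq2$, $K\subset\R^d$ is a tower, and $\theta$ is a real skew-symmetric $d\times d$ matrix.

\subsection{Quantum tori}

\begin{thm}[Isoperimetric inequality on quantum tori]\label{thm:torus}
There is a constant $B_K$, independent of $\theta$, such that
\begin{equation}\label{eq:torus}
\|x\|_{d'}\leq2\pi C_K\Per_K(x)+B_K\|x\|_1
\leq2\pi C_K\TV_K(x)+B_K\|x\|_1
\end{equation}
for every positive $x\in W^1_1(\T^d_\theta)$. No leading constant smaller than $2\pi C_K$ works for all $\theta$.
\end{thm}

\begin{proof}
The second inequality is Lemma~\ref{lem:largest}. For the first, let $-\nabla x\preceq_KS$ and put $\sigma=\tau_\theta(S)$. We must prove it with $\sigma$ in place of $\Per_K(x)$. The Fej\'er means preserve domination and traces, and $\|\cdot\|_{d'}$ is lower semicontinuous on $L_1$. We may thus assume that $x$ is a polynomial and that $-\nabla x\preceq_KS$ in the space of self-adjoint polynomials.

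Let $\eta$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, and let $\psi$ be the convolution of $\eta$ with the indicator of $[0,2\pi]$. Then
\begin{equation}\label{eq:cutoff}
\int\limits_\R\psi(t)e^{ikt}\,dt=2\pi\delta_{k,0}\quad(k\in\Z),\qquad
\int\limits_\R|\psi'|\,dt\leq2.
\end{equation}
Put $\varphi(z)=\prod_j\psi(z_j)$ and $X(z)=\varphi(z)\alpha_z(x)$. We have
\begin{equation*}
\partial_jX=\varphi\,\alpha_z(\partial_jx)+(\partial_j\varphi)\,\alpha_z(x).
\end{equation*}
Apply Lemma~\ref{lem:domination} to the positive map $y\mapsto\varphi\,\alpha_z(y)$, and apply \eqref{eq:elementary} to the vectors $\pm\mathbf e_j$ and the functions $(\partial_j\varphi)_\mp\,\alpha_z(x)$. This gives
\begin{equation*}
-\nabla X\ \preceq_K\ \varphi\,\alpha_z(S)+c_K\sum_j|\partial_j\varphi|\,\alpha_z(x).
\end{equation*}
By \eqref{eq:cutoff}, the integral of the right side over $\R^d$ is $(2\pi)^d(\sigma\1+b)$, where
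\begin{equation*}
b=\frac{c_K}{2\pi}\sum_j\int\limits_\R|\psi'(t)|\,\alpha_{t\mathbf e_j}(x_j)\,dt,\qquad
x_j=\sum_{k\in\Z}\widehat x(k\mathbf e_j)\,e^\theta_{k\mathbf e_j}.
\end{equation*}
Theorem~\ref{thm:operator-valued}, with $\M=L_\infty(\T^d_\theta)$, yields
\begin{equation}\label{eq:torus-step}
\|\varphi\|_{d'}\|x\|_{d'}\leq(2\pi)^dC_K\|\sigma\1+b\|_{d'}.
\end{equation}

It remains to estimate $b$. The operator $x_j$ is the average of $\alpha_z(x)$ over all coordinates of $z$ except the $j$-th, which is set to zero. Hence $x_j\geq0$, $\|x_j\|_1=\|x\|_1$ and $\|\partial_jx_j\|_1\leq\|\partial_jx\|_1$. Also, $x_j$ is a trigonometric polynomial in the Haar unitary $e^\theta_{\mathbf e_j}$. The fundamental theorem of calculus on the circle gives $\|x_j\|_\infty\leq\|x\|_1+2\pi\|\partial_jx\|_1$. By Lemma~\ref{lem:lower}, there is thus a constant $C$, depending only on $K$, such that
\begin{equation*}
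b\geq0,\qquad\tau_\theta(b)\leq C\|x\|_1,\qquad\|b\|_\infty\leq C(\|x\|_1+\sigma).
\end{equation*}

If $\sigma\leq\|x\|_1$, then $\|\sigma\1+b\|_{d'}\leq\sigma+2C\|x\|_1$. Otherwise $0\leq b/\sigma\leq2C$. Since $1<d'\leq2$, we have $(1+y)^{d'}\leq1+d'(1+2C)y$ on $[0,2C]$. Therefore
\begin{equation*}
\|\sigma\1+b\|_{d'}\leq\sigma\Big(1+d'(1+2C)\frac{\tau_\theta(b)}\sigma\Big)^{1/d'}
\leq\sigma+C(1+2C)\|x\|_1.
\end{equation*}
Insert these bounds in \eqref{eq:torus-step} and let $\varepsilon\to0$. Since $\|\varphi\|_{d'}\to(2\pi)^{d-1}$, we obtain \eqref{eq:torus}.

For the last assertion, take $\theta=0$ and $x=f(R\,\cdot)$ on $[-\pi,\pi]^d$, where $0\leq f\in C_c^\infty(\R^d)$. As $R\to\infty$, the remainder becomes negligible. A smaller leading constant would therefore improve \eqref{eq:intro-classical}.
\end{proof}

\subsection{Quantum Euclidean spaces}

We pass to $\R^d_\theta$ by letting the period of the torus tend to infinity. The deformation parameter of the torus varies with the period, so it is essential that $B_K$ does not depend on it.

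\begin{lem}[Periodization]\label{lem:periodization}
Let $L>0$ and $\varepsilon=2\pi/L$. For band-limited $y\in L_1(\R^d_\theta)$, define a polynomial on $\T^d_{\varepsilon^2\theta}$ by
\begin{equation*}
\Pi_Ly=L^{-d}\sum_{n\in\Z^d}\widehat y(\varepsilon n)\,e_n^{\varepsilon^2\theta}.
\end{equation*}
The map $\Pi_L$ is positive and preserves adjoints, and
\begin{equation}\label{eq:periodization-basic}
\tau_{\varepsilon^2\theta}(\Pi_Ly)=L^{-d}\tau_\theta(y),\qquad
\partial_j\Pi_Ly=\varepsilon^{-1}\Pi_L\partial_jy.
\end{equation}
For band-limited $y_1,\ldots,y_k$,
\begin{equation}\label{eq:periodization-limit}
\lim_{L\to\infty}L^d\,\tau_{\varepsilon^2\theta}(\Pi_Ly_1\cdots\Pi_Ly_k)=\tau_\theta(y_1\cdots y_k).
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app:periodization}.

\begin{thm}[Sharp isoperimetric inequality]\label{thm:euclidean}
For every positive $x\in W_1^1(\R^d_\theta)$,
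\begin{equation}\label{eq:euclidean}
d\,|K|^{1/d}\,\|x\|_{d'}\leq\Per_K(x)\leq\TV_K(x).
\end{equation}
For each $\theta$, the infimum of $\TV_K(x)/\|x\|_{d'}$ over nonzero positive $x\in W^1_1(\R^d_\theta)$ equals $d\,|K|^{1/d}$.
\end{thm}

\begin{proof}
The second inequality is Lemma~\ref{lem:largest}. Let $-\nabla x\preceq_KS$. We claim that
\begin{equation}\label{eq:pairing}
\tau_\theta(xy)\leq C_K\,\tau_\theta(S)\|y\|_d,\qquad0\leq y\in L_1\cap L_\infty.
\end{equation}
Suppose first that $x$ and $y$ are band-limited, and that the domination holds in the space of self-adjoint band-limited elements. By Lemma~\ref{lem:periodization}, $-\nabla\Pi_Lx\preceq_K\varepsilon^{-1}\Pi_LS$. Theorem~\ref{thm:torus} and \eqref{eq:periodization-basic} give
\begin{equation*}
L^{d-1}\|\Pi_Lx\|_{d'}\leq C_K\tau_\theta(S)+B_KL^{-1}\|x\|_1.
\end{equation*}
Since $\Pi_Ly\geq0$, H\"older's inequality gives
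\begin{equation*}
L^d\tau_{\varepsilon^2\theta}(\Pi_Lx\,\Pi_Ly)
\leq L^{d-1}\|\Pi_Lx\|_{d'}\Big(L^d\tau_{\varepsilon^2\theta}\bigl((\Pi_Ly)^d\bigr)\Big)^{1/d}.
\end{equation*}
Let $L\to\infty$ and use \eqref{eq:periodization-limit} with $k=2$ and $k=d$. This proves \eqref{eq:pairing} in the band-limited case.

In general, apply that case to $F_N\ast x$, $F_N\ast S$ and $F_N\ast y$. We have $\tau_\theta(F_N\ast S)=\tau_\theta(S)$ and $\|F_N\ast y\|_d\leq\|y\|_d$, while
\begin{equation*}
\tau_\theta\bigl((F_N\ast x)(F_N\ast y)\bigr)=\tau_\theta\bigl((F_N\ast F_N\ast x)\,y\bigr)\to\tau_\theta(xy).
\end{equation*}
Thus \eqref{eq:pairing} holds. Now take $y=x^{d'-1}e$, where $e$ is the spectral projection of $x$ for $[1/n,n]$. Then \eqref{eq:pairing} reads $\|xe\|_{d'}\leq C_K\tau_\theta(S)$. Letting $n\to\infty$ and taking the infimum over $S$ proves \eqref{eq:euclidean}.

We turn to optimality. Fix a band-limited $\gamma\geq0$ with $\tau_\theta(\gamma)=1$. For $0\leq f\in C_c^\infty(\R^d)$ and $R>0$, put $Q_Rf=f(\cdot/R)\ast\gamma$. This operator is positive and band-limited, with Fourier transform $R^d\widehat f(R\xi)\widehat\gamma(\xi)$. If $V\in\mathcal V_K$, then the vector with coordinates $\tau_\theta(V_j\alpha_{-z}(\gamma))$ lies in $K$ for every $z$. Hence
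\begin{equation}\label{eq:test-TV}
\TV_K(Q_Rf)\leq R^{d-1}\int\limits_{\R^d}h_K(-\nabla f).
\end{equation}
Rescaling the variables in \eqref{eq:trace-product} and using dominated convergence, we get
\begin{equation*}
\lim_{R\to\infty}R^{-d}\tau_\theta(Q_Rf_1\cdots Q_Rf_k)=\int\limits_{\R^d}f_1\cdots f_k.
\end{equation*}
Consequently, for every nonzero $0\leq f_1\in C_c^\infty(\R^d)$,
\begin{equation*}
\liminf_{R\to\infty}R^{1-d}\|Q_Rf\|_{d'}
\geq\lim_{R\to\infty}\frac{R^{-d}\tau_\theta(Q_Rf\,Q_Rf_1)}{R^{-1}\|Q_Rf_1\|_d}
=\frac{\int ff_1}{\|f_1\|_d}.
\end{equation*}
The supremum of the right side over $f_1$ is $\|f\|_{d'}$. By \eqref{eq:test-TV}, the infimum in the theorem is therefore at most $\int h_K(-\nabla f)/\|f\|_{d'}$.

Finally, let $f$ run through mollifications of the indicator of $K$, and let $\nu$ be the outer normal of $K$. Sublinearity of $h_K$ gives $\int h_K(-\nabla f)\leq\int_{\partial K}h_K(\nu)=d|K|$, while $\|f\|_{d'}\to|K|^{1-1/d}$.
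\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:norms}
Inequalities \eqref{eq:intro-max} and \eqref{eq:intro-square} hold for every positive $x\in W^1_1(\R^d_\theta)$. For each $\theta$, the constant in \eqref{eq:intro-max} is optimal, and the optimal constant in \eqref{eq:intro-square} lies between $C_\B$ and $\sqrt2\,C_\B$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:euclidean} with Proposition~\ref{prop:comparison}. The unit ball of $\ell_1^d$ has volume $2^d/d!$.
\end{proof}

Gromov's proof of \eqref{eq:intro-classical} uses a transport map to produce a $K$-valued vector field with large divergence. Duality shows that such a field also exists on $\R^d_\theta$.

\begin{corollary}\label{cor:divergence}
Let $\rho\geq0$ satisfy $\tau_\theta(\rho)=1$ on $\R^d_\theta$. There is $V\in\mathcal V_K$ such that $\operatorname{div}V\geq d\,(|K|\rho)^{1/d}$, in the sense that
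\begin{equation*}
-\sum_j\tau_\theta(V_j\,\partial_jx)\geq d\,|K|^{1/d}\,\tau_\theta(x\rho^{1/d}),
\qquad0\leq x\in W^1_1(\R^d_\theta).
\end{equation*}
\end{corollary}

\begin{proof}
Let $\Psi(V,x)$ be the difference of the two sides. Since $\|\rho^{1/d}\|_d=1$, Theorem~\ref{thm:euclidean} gives $\max_V\Psi(V,x)\geq0$ for each positive $x$. The set $\mathcal V_K$ is convex and weak$^*$ compact. The function $\Psi$ is affine in each variable and weak$^*$ continuous in $V$. By the minimax theorem \cite{Fan}, $\max_V\inf_x\Psi(V,x)\geq0$.
\end{proof}

\begin{remark}[Directional bounds do not suffice]\label{rem:failure}
For scalars, $|\nabla f|\leq S$ holds exactly when $u\cdot\nabla f\leq S$ for all unit vectors $u$. For operators, the latter condition does not imply $\|x\|_{d'}\leq C_\B\tau_\theta(S)$.

Consider phase space with $d=2n$ and $\hbar=1$. Let $x$ be the projection onto the ground state $\Omega$ of the harmonic oscillator, and let $e$ be the projection onto the first excited level, which has rank $n$. For $|u|=1$, there is a unit vector $\psi_u$ in the range of $e$ such that
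\begin{equation*}
u\cdot\nabla x=2^{-1/2}\bigl(|\psi_u\rangle\langle\Omega|+|\Omega\rangle\langle\psi_u|\bigr).
\end{equation*}
Hence $u\cdot\nabla x\leq S:=\sqrt{n/2}\,x+(2n)^{-1/2}e$, and $\tau_\theta(S)=(2\pi)^n\sqrt{2n}$. Since $|\B|=\pi^n/n!$ and $\|x\|_{d'}=(2\pi)^{n-1/2}$,
\begin{equation*}
\frac{C_\B\,\tau_\theta(S)}{\|x\|_{d'}}=\Big(\frac{n!}{n^n}\Big)^{1/(2n)}<1,\qquad n\geq2.
\end{equation*}
Thus Theorem~\ref{thm:euclidean} depends on more than the scalar inequalities obtained by evaluating $\nabla x$ and $S$ in states.
\end{remark}

\appendix
\section{Periodization of quantum Euclidean spaces}\label{app:periodization}

For $\theta=0$, the map $\Pi_L$ is the classical periodization used in \cite{deLeeuw}. Like the convolution of \cite{STTZ1}, it is positive because it is dual to a $*$-homomorphism.

\begin{proof}[Proof of Lemma~\ref{lem:periodization}]
The identities \eqref{eq:periodization-basic} and the preservation of adjoints follow by comparing Fourier coefficients.

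The unitaries $U(\varepsilon n)$ obey the same multiplication rule as the $e_n^{\varepsilon^2\theta}$. Hence $\iota(e_n^{\varepsilon^2\theta})=U(\varepsilon n)$ defines a $*$-homomorphism on polynomials. For every polynomial $b$,
\begin{equation*}
\tau_{\varepsilon^2\theta}\bigl((\Pi_Ly)\,b\bigr)=L^{-d}\tau_\theta\bigl(y\,\iota(b)\bigr).
\end{equation*}
Indeed, for $b=e_n^{\varepsilon^2\theta}$ both sides equal $L^{-d}\widehat y(-\varepsilon n)$. If $y\geq0$, taking $b=cc^*$ shows that $\tau_{\varepsilon^2\theta}(c^*(\Pi_Ly)c)\geq0$ for all polynomials $c$. Polynomials are dense in $L_2$, so $\Pi_Ly\geq0$.

Finally, with $n_k=-(n_1+\cdots+n_{k-1})$, the quantity under the limit in \eqref{eq:periodization-limit} equals
\begin{equation*}
\Big(\frac\varepsilon{2\pi}\Big)^{d(k-1)}\sum_{n_1,\ldots,n_{k-1}\in\Z^d}
e^{\pi i\sum_{j<l<k}\langle\varepsilon n_j,\theta\varepsilon n_l\rangle}
\prod_{j=1}^k\widehat y_j(\varepsilon n_j).
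\end{equation*}
This is a Riemann sum for \eqref{eq:trace-product}, whose integrand is continuous and compactly supported.
\end{proof}

\end{document}
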